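\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\toN}{\stackrel{\mathcal D}{\to}\mathcal N(0,1)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Fluctuations of the Empirical Entropies of a Chain of Infinite Order at All Block Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conditional empirical entropy of order $k$ in a sample of size $n$ from a chain of infinite order, for every diverging sequence $k=k(n)$. The alphabet $A$ is finite and memory decays at an arbitrary exponential rate. The known central limit theorem needs a rate larger than $\log|A|$ and $k<\log n/(2\log|A|)$. We prove that the standardized estimator is asymptotically normal if and only if $2\log n-kh^{(2)}\to\infty$, where $h^{(2)}$ is the R\'enyi entropy rate of order two. We compute its variance up to and across the window $k=\log n/h+O(\sqrt{\log n})$, where $h$ is the entropy. In this window the variance grows by a factor of order $\log n$. We also find exactly when the estimator may be centered at the true conditional entropy, and we show that the empirical block entropy is Gaussian around its mean.
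\end{abstract}

\section{Introduction}

Suppose that the entropy $h$ of a chain of infinite order is estimated from the frequencies of the blocks of length $k$ in a sample of size $n$. For which $k$ are the fluctuations of the estimate Gaussian, and how large are they?

Our chains are stationary and have a finite alphabet $A$. The influence on a transition of the letters more than $m$ steps back is $O(e^{-cm})$. We consider the two usual estimators, the conditional empirical entropy and the empirical block entropy.

Gabrielli, Galves and Guiol \cite{GGG} proved that the first estimator is asymptotically normal around $h$, with variance $\sigma^2/n$, when
\begin{equation}\label{old}
\frac1{2c}<\liminf\frac k{\log n}\le\limsup\frac k{\log n}<\frac1{2\log|A|}.
\end{equation}
This range is empty unless $c>\log|A|$. They also showed that the block entropy divided by $k$ has no Gaussian fluctuations around $h$ unless the letters are independent. This answered a question of Iosifescu \cite{Ios}.

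We treat every $c>0$ and every diverging $k$. Around its mean, the conditional empirical entropy goes through four regimes.
\begin{itemize}
\item Until shortly before $k=\log n/h$, it is Gaussian with variance $\sigma^2/n$.
\item For $k=\log n/h+O(\sqrt{\log n})$, it is Gaussian with an explicit variance of order $(\log n)/n$.
\item From there to $k=2\log n/h^{(2)}$, it is Gaussian, and the exponent of its variance is given by the pressure.
\item For $k=2\log n/h^{(2)}+O(1)$, it is a multiple of an approximately Poisson variable.
\end{itemize}
The Gaussian range is more than four times as long as the upper bound in \eqref{old} allows. For centering at the true entropy, we halve the lower bound in \eqref{old} and replace the upper bound by a necessary and sufficient condition.

Basharin \cite{Bas} and Iosifescu \cite{Ios} treated fixed block lengths. The scale $\log n/h$ comes from the consistency theorem of Ornstein and Weiss \cite{OW}. After \cite{GGG}, large deviations were obtained in \cite{CG}, and concentration inequalities in \cite{CM} and recently in \cite{SF}. These works do not give limit laws, and we know of no central limit theorem for these estimators and chains outside \eqref{old}. Rukhin \cite{Ruk} studied independent uniform letters, a degenerate case that we exclude.

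The closest analogue of our picture concerns tries. For independent strings from a memoryless source, Park, Hwang, Nicod\`eme and Szpankowski \cite{PHNS} found normal and Poisson limits for the number of nodes at a given depth. Gaither and Ward \cite{GW} studied the variance of this number for overlapping blocks of a memoryless source. The scale $2\log n/h^{(2)}$ is that of the longest repeat \cite{CGR}.

The proof in \cite{GGG} writes the estimator as a Birkhoff sum plus a relative entropy, and shows that the latter is small. For long blocks it is not small. We instead prove a criterion for normality that needs only a rough lower bound on the variance. It rests on second differences, an idea taken from Chatterjee \cite{Cha}, and on the regenerative construction of \cite{CFF}. To find the variance, we show that the estimator is close to a Birkhoff sum in which the blocks of probability less than $1/n$ are discarded. The number of discarded blocks is an occupation time of a nearly Gaussian moving sum, and it causes the extra factor $\log n$.

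Section 2 states the results. The criterion is proved in Section 3, and the four main theorems in Sections 4 to 7.

\section{Definitions and main results}

Let $X=(X_t)_{t\in\mathbb Z}$ be a stationary process on a finite alphabet $A$. For a word $w\in A^j$ write $\nu(w)=\PP(X_1^j=w)$ and $\nu(a|w)=\nu(wa)/\nu(w)$. We assume throughout the following.
\begin{itemize}
\item[(A)] $\PP(X_0=a\mid X_{-\infty}^{-1}=\omega)=g(a|\omega)\ge g_*>0$.
\item[(B)] Let $\gamma_m$ be the supremum of $|g(a|\omega)/g(a|\omega')-1|$ over letters $a$ and pasts $\omega,\omega'$ with the same last $m$ letters. Then $\gamma_m=O(e^{-cm})$ for some $c>0$.
\item[(C)] $X$ is not a sequence of independent uniform letters.
\end{itemize}
Conditions (A) and (B) are those of \cite{GGG}, with no restriction on $c$. Put
\[
H_j=-\sum_{w\in A^j}\nu(w)\log\nu(w),\qquad h_j=H_{j+1}-H_j,\qquad h=\lim_j h_j,
\]
\[
\sigma^2=\lim_j\frac1j\Var\log\nu(X_1^j),\qquad P(q)=\lim_j\frac1j\log\sum_{w\in A^j}\nu(w)^q,\qquad h^{(2)}=-P(2).
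\]
Here $\sigma^2$ is the variance $\sigma^2_\phi$ of \cite{GGG}, and (C) is equivalent to $\sigma^2>0$. We have $0<h^{(2)}\le h<\log|A|$.

From now on $k=k(n)\to\infty$. For $w\in A^k\cup A^{k+1}$, let $N(w)$ be the number of times $t\in\{1,\dots,n\}$ at which $w$ starts in $X$. The empirical entropies are
\[
\hat H_{k,n}=-\sum_{w\in A^k}\frac{N(w)}n\log\frac{N(w)}n,\qquad
\hat h_{k,n}=-\sum_{w\in A^k}\sum_{a\in A}\frac{N(wa)}n\log\frac{N(wa)}{N(w)}.
\]
Thus $n$ counts blocks, whereas in \cite{GGG} it counts letters. The difference is at most $k$ and is immaterial for logarithmic $k$.

Let $\Phi$ be the standard normal distribution function, and define
\[
x_n=\frac{\log n-kh}{\sigma\sqrt k},\qquad
V(x)=\frac1\pi\int_0^1\sqrt{\frac{1-s}{1+s}}\;e^{-x^2/(1+s)}\,ds .
\]

\begin{theorem}\label{t1}
Suppose that $\liminf x_n>-\infty$, and let $v_n=\sigma^2+h^2kV(x_n)$. Then $n\Var\hat h_{k,n}\sim v_n$, $\ \E\hat h_{k,n}=h\Phi(x_n)+o(1)$, and
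\[
\sqrt{\frac n{v_n}}\left(\hat h_{k,n}-\E\hat h_{k,n}\right)\toN .
\]
\end{theorem}

\noindent{\bf Remark.} We have $V(0)=\frac12-\frac1\pi$, and Laplace's method at $s=1$ gives
\begin{equation}\label{Vas}
V(x)\sim\frac4{\sqrt{2\pi}}\,|x|^{-3}e^{-x^2/2}\qquad(|x|\to\infty).
\end{equation}
So, in Theorem \ref{t1}, $v_n\to\sigma^2$ if and only if $x_n^2-2\log k+3\log\log k\to+\infty$. This holds in particular when $\limsup k/\log n<1/h$.

\medskip
Let $Q_j=\sum_{w\in A^j}\nu(w)^2$ and $\Lambda_n=n^2Q_k$. By (F3) below, $\Lambda_n\asymp n^2e^{-kh^{(2)}}$.

\begin{theorem}\label{t2}
\begin{itemize}
\item[(a)] If $\Lambda_n\to\infty$, then $(\hat h_{k,n}-\E\hat h_{k,n})/\sqrt{\Var\hat h_{k,n}}\toN$. Otherwise no centering and scaling of $\hat h_{k,n}$ converges to $\mathcal N(0,1)$.
\item[(b)] If $k/\log n\to\alpha\in[1/h,2/h^{(2)})$, then $\Var(n\hat h_{k,n})=n^{\beta+o(1)}$, where $\beta=\min_{1\le q\le2}\{q+\alpha P(q)\}>0$.
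\item[(c)] If $k/\log n\to\alpha\in[2/h^{(2)},\infty]$, then for some $\delta>0$ the law of $n\hat h_{k,n}/\log4$ is within $O(n^{-\delta})$, in total variation, of the Poisson law with mean $\lambda_n=\binom n2(Q_k-Q_{k+1})$.
\end{itemize}
\end{theorem}

The next theorem says when the mean can be replaced by a true entropy. Let
\[
B_n=\sum_{w\in A^k}\min\{1,n\nu(w)\},\qquad
\alpha_*=\max_{0\le q\le1/2}\frac{1/2-q}{P(q)}\ \ge\ \frac1{2\log|A|}.
\]

\begin{theorem}\label{t3}
We have $\sqrt{n/\sigma^2}\,(\hat h_{k,n}-h_k)\toN$ if and only if $B_n=o(\sqrt n)$. If $\liminf k/\log n>1/(4c)$, the same is true with $h$ in place of $h_k$. The condition $B_n=o(\sqrt n)$ holds if $\limsup k/\log n<\alpha_*$, and fails if $\liminf k/\log n>\alpha_*$.
\end{theorem}

\noindent{\bf Remark.} The conclusion of \cite[Theorem 2.1]{GGG} therefore holds between $1/(4c)$ and $\alpha_*$. This range is nonempty as soon as $c>\frac12\log|A|$.

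\medskip
For the block entropy, the obstruction found in \cite{GGG} comes only from the centering. Let $Y,Y^\rho$ be jointly normal standard variables with correlation $\rho$, and put
\[
V_H(x)=2\int_0^1\Cov\big(\min\{Y,x\},\min\{Y^\rho,x\}\big)\,d\rho .
\]
The Hermite expansion shows that the integrand increases with $\rho$ and lies between $\rho\Phi(x)^2$ and $\rho$. Hence $\Phi(x)^2\le V_H(x)\le1$.

\begin{theorem}\label{t4}
If $\liminf x_n>-\infty$, then
\[
\sqrt{\frac n{\sigma^2V_H(x_n)}}\ \frac{\hat H_{k,n}-\E\hat H_{k,n}}k\toN .
\]
\end{theorem}

These results depend on the following criterion. Let
\[
M_n=\sum_{w\in A^k}\min\{n\nu(w),(n\nu(w))^2\}\le\min\{n,\Lambda_n\}.
\]

\begin{theorem}\label{t5}
Suppose that $k\asymp\log n$, and let $F$ be $n\hat h_{k,n}$ or $n\hat H_{k,n}$. Then
\[
\Var F\le C(\log n)^5(1+M_n),\qquad \E(F-\E F)^4\le C(\log n)^{13}(1+M_n)^2 .
\]
If $(\log n)^{13}(1+M_n)=o\big((\Var F)^2\big)$, then $(F-\E F)/\sqrt{\Var F}\toN$.
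\end{theorem}

The constants $C,\kappa>0$ and $\theta\in(0,1)$ may change from line to line. They depend only on the chain and on the sequence $k(n)$. All estimates are for large $n$.

\section{Proof of Theorem \ref{t5}}

Write $W_t=X_t^{t+k-1}$, $\bar W_t=X_t^{t+k}$, $y(w)=n\nu(w)$ and $\nu_{\max}=\max_{w\in A^k}\nu(w)$.

Under (A) and (B), $\nu$ is the Gibbs measure of a H\"older potential. We use four standard facts. The first follows by writing probabilities as products of values of $g$. For the others see \cite[Chapter 1]{Bow} and \cite[Chapters 2--4]{PP}.
\begin{itemize}
\item[(F1)] Uniformly in $j$, $w\in A^j$ and the past, $\PP(X_1^j=w\mid X_{-\infty}^0)\asymp\nu(w)$. Changing one letter of $w$, or adding one at either end, changes $\nu(w)$ by a bounded factor. So for $q\in[0,2]$, under the probability $\pi_q\propto\nu^q$ on $A^j$, a letter takes a given value with conditional probability at most $\theta$, whatever the other letters are. In particular $\nu_{\max}\le\theta^k$.
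\item[(F2)] If $f$ depends on $X_{-\infty}^0$ and $f'$ on $X_d^\infty$, $d\ge1$, then $|\Cov(f,f')|\le C\theta^d\,\E|f|\,\E|f'|$. Consequently, for $f_t=f(X_t^{t+j})$,
\begin{equation}\label{cyl}
\Var\sum_{t=1}^nf_t\le Cn(j+1)\,\E f_1^2 .
\end{equation}
\item[(F3)] For each $q$, $\sum_{w\in A^j}\nu(w)^q\asymp e^{jP(q)}$. The function $P$ is analytic, convex and strictly decreasing, with $P(0)=\log|A|$, $P(1)=0$ and $P'(1)=-h$.
\item[(F4)] A centered Birkhoff sum of a H\"older function of the past is a martingale plus a uniformly bounded term. The martingale increments are stationary and are H\"older functions of the past. For $-\log g(X_s|X_{-\infty}^{s-1})$ we call these increments $\xi_s$. They satisfy $\E\xi_s^2=\sigma^2$.
\end{itemize}
For $s<t$, the letters before time $t$ determine the only value of $W_t$ for which $W_s=W_t$ is possible. Thus (F1) gives
\begin{equation}\label{rep}
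\PP(W_s=W_t)\le C\nu_{\max}\qquad(s\ne t).
\end{equation}

We next express the chain through independent variables, following \cite{CFF}.

\begin{lemma}\label{code}
The chain can be generated from i.i.d.\ uniform variables $U_t$ so that, for each $r$, some stationary process $\tilde X_t=f_r(U_{t-r}^t)$ satisfies $\PP(\tilde X_t\ne X_t)\le C\theta^r$.
\end{lemma}

\begin{proof}
Let $g_j(a|\omega)$ be the infimum of $g(a|\omega')$ over the pasts $\omega'$ with the same last $j$ letters as $\omega$, and let $g_{-1}=0$. Cut $[0,1)$ into consecutive intervals of lengths $g_j(a|\omega)-g_{j-1}(a|\omega)$, ordered first by $j$ and then by $a$. Given the past $\omega$, let $X_t$ be the letter of the interval containing $U_t$. If $U_t<a_j:=\max\{g_*,1-\gamma_j\}$, this letter depends only on $U_t$ and the last $j$ letters of $\omega$. Define $\tilde X_t$ by running the same rule from time $t-r$ with a fixed past.

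Say that an attempt started at time $s$ fails at the first time $s+j$ with $U_{s+j}\ge a_j$. Before it fails, the letters generated from time $s$ on do not depend on the earlier past. Start an attempt at $t-r$, and a new one just after each failure. Then $\tilde X_t=X_t$ unless an attempt fails exactly at $t$.

The durations $\tau_i$ of the attempts are i.i.d., with $\PP(\tau=\infty)=\prod_ja_j>0$ and $\PP(\tau=j+1)\le\gamma_j$. So $\E[e^{\eta\tau};\tau<\infty]<1$ for some $\eta>0$, and $\sum_l\PP(\tau_1+\dots+\tau_l=r+1)\le Ce^{-\eta r}$.
\end{proof}

Let $k=O(\log n)$. Take $r=\lceil C_0\log n\rceil$, with $C_0$ so large that $X$ and $\tilde X$ agree on $[-n,3n]$ except with probability $n^{-20}g_*^{10k}$. Our statistics are bounded by $n^2$, and we condition only on events of probability at least $\kappa g_*^{2k}$. So exchanging $X$ and $\tilde X$ changes probabilities, conditional probabilities and moments of order at most four by $O(n^{-10}g_*^{8k})$. This is negligible in every estimate below, and we make the exchange without further mention.

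Put $L=r+k+2\asymp\log n$. For $0\le j\le J=\lceil n/L\rceil$, let
\[
Z_j=(U_i:jL-r<i\le(j+1)L-r),\qquad T_j=\{1\le t\le n:(j-1)L<t\le(j+1)L\}.
\]
The $Z_j$ are independent, and $\bar W_t$ can depend on $Z_j$ only if $t\in T_j$. Families of words whose starting times are more than $L$ apart are independent.

Let $(Z_j')$ be an independent copy of $(Z_j)$. Write $\Delta_jF$ for $F$ minus its value with $Z_j'$ in place of $Z_j$. Let $\mu_j(w)$ count the times in $T_j$ at which $w$ starts, and let $\mu_j'(w)$ be this count with $Z_j'$ in place of $Z_j$. Then $\sum_j\mu_j=2N$, and the pairs $(\mu_j,\mu_j')$ with $j$ in one residue class modulo 3 are independent.

\begin{lemma}\label{counts}
Let $k\asymp\log n$.
\begin{itemize}
\item[(i)] There is an event $\mathcal G$, with $\PP(\mathcal G^c)$ smaller than any power of $n$, on which every $w\in A^k\cup A^{k+1}$ satisfies
\[
N(w)\ge y(w)/2-L^3,\qquad \sum_j(\mu_j+\mu_j')(w)\le6y(w)+L^3 .
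\]
\item[(ii)] Let $w\in A^k$ and $D=\sum_{t=1}^nf_t(\bar W_t)$, where $|f_t(\bar W_t)|\le\one\{W_t=w\}$. Then $\Var D\le Cy(w)$ and $\E(D-\E D)^4\le C(y(w)+y(w)^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Bernstein's inequality, a sum $S$ of independent variables in $[0,4L]$ satisfies $\PP(|S-\E S|>\E S/2+L^3/3)\le2e^{-\kappa L^2}$. Apply this to the three residue classes and take a union bound over the $n^{O(1)}$ words. This gives (i).

Given an occurrence of $w$ at time $s$ and all letters up to its end, an occurrence at $s+d$ has probability at most $\theta^{\min\{d,k\}}$. The sum of these bounds over $d\le2L$ is bounded. Expanding the fourth power, we get $\E\mu_j(w)^4\le CL\nu(w)$. Rosenthal's inequality in each residue class now gives (ii).
\end{proof}

Let $\psi(m)=m\log m$, $\psi_1(m)=\psi(m+1)-\psi(m)$ and $\psi_2(m)=\psi_1(m+1)-\psi_1(m)$. For integers $m\ge0$,
\begin{equation}\label{psi}
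\frac m{m+1}\le\psi_1(m)-\log(m+1)\le1,\qquad \frac1{m+1}\le\psi_2(m)\le\frac2{m+1}.
\end{equation}
With $G_j=\sum_{w\in A^j}\psi(N(w))$ we have
\[
n\hat h_{k,n}=G_k-G_{k+1},\qquad n\hat H_{k,n}=n\log n-G_k .
\]

\begin{lemma}\label{diff}
If $k\asymp\log n$, then $|\Delta_jF|\le CL^2$ and
\[
\E(\Delta_jF)^2\le CL^6\,\frac{1+M_n}n,\qquad
\E\Big(\sum_{i>j}|\Delta_i\Delta_jF|\Big)^2\le CL^{10}\,\frac{1+M_n}n .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{psi}, since at most $2L$ words of each length change.

Fix $t$. Treating near times by \eqref{rep} and far times by independence, the probability that $W_t$ occurs at another time is at most
\begin{equation}\label{active}
CL\nu_{\max}+\E\min\{1,y(W_t)\}\le CL(1+M_n)/n .
\end{equation}
We used $n\nu_{\max}\le1+M_n$. As $\psi(0)=\psi(1)=0$, we have $\Delta_jF=0$ unless some $W_t$, $t\in T_j$, is repeated before or after resampling. This has probability at most $CL^2(1+M_n)/n$, which proves the second bound.

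In the last bound, the term $i=j+1$ has $L^2$ norm at most $2\|\Delta_jF\|_2$. For $i\ge j+2$, the sets $T_i,T_j$ are disjoint, $\mu_i$ does not depend on $Z_j$, and $\mu_j$ does not depend on $Z_i$. Put $N^{ij}=N-\mu_i-\mu_j$. The mixed difference of $\psi(N(w))$ is, up to sign, a sum of $|\mu_i-\mu_i'|(w)\,|\mu_j-\mu_j'|(w)$ values of $\psi_2$ at points at least $N^{ij}(w)$. Hence
\[
|\Delta_i\Delta_jF|\le2\sum_{w\in A^k\cup A^{k+1}}\frac{(\mu_i+\mu_i')(w)\,(\mu_j+\mu_j')(w)}{1+N^{ij}(w)} .
\]
On $\mathcal G$ we have $\sum_{i\ge j+2}(\mu_i+\mu_i')(w)/(1+N^{ij}(w))\le CL^3$ for every $w$. So $\sum_{i\ge j+2}|\Delta_i\Delta_jF|\le CL^4$ on $\mathcal G$.

This sum vanishes unless a $k$-word counted by $\mu_j+\mu_j'$ is also counted by some $\mu_i+\mu_i'$ with $i\ge j+2$. Any two such words have the joint law of the corresponding $W_t,W_s$, and each $s$ arises at most four times. So the argument for \eqref{active} bounds the probability of this event by $CL^2(1+M_n)/n$. The contribution of $\mathcal G^c$ is negligible.
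\end{proof}

We now prove the theorem. The Efron--Stein inequality $\Var F\le\frac12\sum_j\E(\Delta_jF)^2$ (see \cite[Chapter 3]{BLM}) gives the variance bound.

The variables $D_i=\E[\Delta_iF\mid Z_0^i]$ are the martingale differences of $F$, and $|D_i|\le CL^2$. Let $\Sigma=\sum_iD_i^2$, so that $\E\Sigma=\Var F$. We have $\Delta_jD_i=0$ for $i<j$, while
\[
\Delta_jD_j=\E[\Delta_jF\mid Z_0^j,Z_j'],\qquad
\Delta_jD_i=\E[\Delta_i\Delta_jF\mid Z_0^i,Z_j']\quad(i>j).
\]
The dual form of Doob's inequality says that $\|\sum_i\E[Y_i|\mathcal F_i]\|_2\le2\|\sum_iY_i\|_2$ for any filtration and any $Y_i\ge0$. Therefore
\[
\|\Delta_j\Sigma\|_2\le CL^2\Big\|\sum_i|\Delta_jD_i|\Big\|_2\le CL^2\Big\||\Delta_jF|+\sum_{i>j}|\Delta_i\Delta_jF|\Big\|_2 .
\]
Lemma \ref{diff} and the Efron--Stein inequality yield $\Var\Sigma\le CL^{13}(1+M_n)$. Burkholder's inequality $\E(F-\E F)^4\le C\E\Sigma^2$ then gives the fourth moment bound.

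Under the last hypothesis of the theorem, $\Sigma/\Var F\to1$ in probability and $\max_i|D_i|/\sqrt{\Var F}\to0$ uniformly. These two conditions imply asymptotic normality by the martingale central limit theorem \cite[Theorem 2.3]{McL}. \qed

\section{Proof of Theorem \ref{t1}}

Passing to subsequences, we may assume that $k/\log n\to\alpha\in[0,1/h]$, and that $x=x_n$ is bounded or tends to $+\infty$. Put
\[
I_t=-\log\nu(W_t),\quad \phi^{(j)}_s=-\log\nu(X_s|X_{s-j}^{s-1}),\quad \phi_t=\phi^{(k)}_{t+k},\quad S=\sum_{s=k+1}^{k+n}\xi_s .
\]
By (B), $|\phi_s^{(j)}-\phi_s^{(j+1)}|\le C\theta^j$. Applying \eqref{cyl} to these differences and using (F4), we get
\begin{equation}\label{birk}
\Big\|\sum_{s=j+1}^{j+n}(\phi_s^{(j)}-h_j-\xi_s)\Big\|_2\le C\theta^j\sqrt n+C .
\end{equation}

\medskip\noindent{\bf The case $\alpha=0$.} Here the decomposition of \cite{GGG} suffices. Let
\[
R_j=\sum_{w\in A^j}\Big[N(w)\log\frac{N(w)}{y(w)}-N(w)+y(w)\Big],\qquad j=k,k+1 .
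\]
Each term lies between $0$ and $(N(w)-y(w))^2/y(w)$, and
\begin{equation}\label{dec}
n\hat H_{k,n}=\sum_{t=1}^nI_t-R_k,\qquad n\hat h_{k,n}=\sum_{t=1}^n\phi_t-R_{k+1}+R_k .
\end{equation}
Splitting $2N=\sum_j\mu_j$ into three independent sums gives $\|N(w)-y(w)\|_4\le C\sqrt{nL}$. Hence $\|R_j\|_2\le CL\sum_w1/\nu(w)=n^{o(1)}$. By \eqref{birk},
\begin{equation}\label{small}
\|n(\hat h_{k,n}-h_k)-S\|_2=o(\sqrt n).
\end{equation}
Now $\Var S=n\sigma^2$, and $S$ satisfies the central limit theorem for stationary ergodic martingale differences. Since $x\ge\sqrt k$, we have $v_n\to\sigma^2$, and the theorem follows.

\medskip\noindent{\bf The case $\alpha>0$.} Now $L\asymp k$. Put
\[
\ell=\log n,\qquad \chi_t=\one\{I_t>\ell\},\qquad p=\E\chi_t,\qquad u=k^{-1/6}e^{-x^2/2}+k^{-2}.
\]
By \eqref{Vas}, $V(x)\ge\kappa(1+|x|)^{-3}e^{-x^2/2}$. Considering $|x|\le k^{1/20}$ and $|x|>k^{1/20}$ separately, we obtain
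\begin{equation}\label{ku}
ku=o(v_n).
\end{equation}

\begin{lemma}\label{gauss}
The chain can be coupled with a centered Gaussian vector $(Y_t)_{1\le t\le k+1}$, with $\Cov(Y_s,Y_t)=1-|s-t|/k$, so that
\[
\PP\Big(\max_{1\le t\le k+1}|I_t-kh-\sigma\sqrt k\,Y_t|>k^{1/3}\Big)\le Ck^{-2}.
\]
\end{lemma}

\begin{proof}
By (F1) and (F4), $I_t=kh+\xi_t+\dots+\xi_{t+k-1}+O(1)$. The Skorokhod embedding for martingales \cite[Theorem A.1]{HH} realizes $\xi_1+\dots+\xi_j$ as $\mathsf B(\tau_j)$, with $\mathsf B$ a Brownian motion. As the $\xi_i$ are bounded, it also ensures that $\tau_j-\sum_{i\le j}\xi_i^2$ is a martingale whose increments have bounded moments of every order. By (F4), $\sum_{i\le j}\xi_i^2-j\sigma^2$ is a martingale with bounded increments plus $O(1)$.

Burkholder's inequality gives $\|\max_{j\le2k}|\tau_j-j\sigma^2|\|_{20}\le C\sqrt k$. So this maximum is at most $k^{0.6}$, except with probability $Ck^{-2}$. Except with probability $O(k^{-2})$, the oscillation of $\mathsf B$ within distance $k^{0.6}$ of each point $j\sigma^2$, $j\le2k$, is at most $k^{0.32}$. Take $Y_t=[\mathsf B(\sigma^2(t+k-1))-\mathsf B(\sigma^2(t-1))]/(\sigma\sqrt k)$.
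\end{proof}

For fixed $K$ we have $\PP(|Y_1-x|\le Kk^{-1/6})=O(u)$, as one sees by separating $|x|\le k^{1/6}$ from $|x|>k^{1/6}$. Hence, for $1\le t\le k+1$,
\begin{equation}\label{near}
\PP(|I_t-\ell|\le Kk^{1/3})=O(u),\qquad \PP(\chi_t\ne\one\{Y_t>x\})=O(u).
\end{equation}
In particular $p=1-\Phi(x)+O(u)\le C(e^{-x^2/2}+k^{-2})$.

The next lemma is the main step. It replaces the estimators by truncated Birkhoff sums.

\begin{lemma}\label{lin}
Both
\[
n\hat h_{k,n}-\sum_{t=1}^n(1-\chi_t)\phi_t\qquad\text{and}\qquad G_k-\sum_{t=1}^n(1-\chi_t)(1+\ell-I_t)
\]
have variance at most $Cnku$. Moreover $\E\hat h_{k,n}=\E[(1-\chi_1)\phi_1]+o(1)$.
\end{lemma}

\begin{proof}
Let $N_t(w)$ count the occurrences of $w$ at times $s\in[1,n]$ with $|s-t|>L$. These counts are independent of $\bar W_t$. By Lemma \ref{counts}(ii), $\E(N_t(w)-y(w))^2\le Cy(w)$. Define
\[
e_t=\psi_1(N_t(W_t))-(1-\chi_t)\big(1+\log y(W_t)\big),
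\]
and define $\bar e_t$ in the same way with $\bar W_t$ in place of $W_t$. We claim that
\begin{equation}\label{et}
\E[e_t^2+\bar e_t^2\mid\bar W_t]\le Ce^{-|I_t-\ell|/2}.
\end{equation}
Fix $\bar W_t$, let $w$ be $W_t$ or $\bar W_t$, and write $y=y(w)\asymp e^{\ell-I_t}$. If $\chi_t=1$, then $\psi_1(m)^2\le Cm$ gives the bound $Cy$.

If $\chi_t=0$, then $y\ge g_*$. On $\{N_t(w)\ge y/2\}$, \eqref{psi} bounds the error by $C(|N_t(w)-y|+1)/y$, whose second moment is at most $C/y$. The complementary event has probability at most $C/y$, and there the error is at most $C+|\log y|$. The total is at most $Cy^{-1/2}$, which proves \eqref{et}. By \eqref{near}, $\E(e_t^2+\bar e_t^2)\le Cu$.

Let $R$ be one of the two differences in the lemma. Let $R^{(j)}$ be the same quantity with the times in $T_j$ deleted from all counts and sums. It does not depend on $Z_j$, so the Efron--Stein inequality gives $\Var R\le\sum_j\E(R-R^{(j)})^2$.

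Suppose that no $W_t$, $t\in T_j$, is repeated within distance $2L$ of $t$. Since $\log y(W_t)-\log y(\bar W_t)=\phi_t$, the quantity $R-R^{(j)}$ then equals $\sum_{t\in T_j}(e_t-\bar e_t)$ for the first difference and $\sum_{t\in T_j}e_t$ for the second. By \eqref{rep}, the exceptional event has probability at most $CL^2\theta^k$. On it, $|R-R^{(j)}|\le CL^2$. Therefore
\[
\Var R\le C\,\frac nL\,(L^2u+L^6\theta^k)\le Cnku .
\]

Finally, $n\hat h_{k,n}=\sum_t[\log N(W_t)-\log N(\bar W_t)]$. Except with probability $CL\theta^k$, we have $N=1+N_t$ at both $W_t$ and $\bar W_t$. The proof of \eqref{et} applies with $\log(1+m)$ in place of $\psi_1(m)$ and $\log y$ in place of $1+\log y$. As $u\to0$, this gives the assertion about the mean.
\end{proof}

\begin{lemma}\label{eta}
Let $\eta_t=(\phi_t-h)\chi_t$. Then $\E\eta_1\to0$ and $\Var\sum_{t=1}^n\eta_t\le Cnku$.
\end{lemma}

\begin{proof}
Let $l=\lfloor k^{1/3}\rfloor$, and let $\bar\eta_t$ and $\bar\phi_t$ be the averages of $\eta$ and $\phi$ over the times $t,\dots,t+l-1$. By (F1), $|I_{t+1}-I_t|\le C$. So $\bar\eta_t=(\bar\phi_t-h)\chi_t$ unless $|I_t-\ell|\le Cl$, an event of probability $O(u)$.

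By (B), (F4) and Azuma's inequality, $\PP(|\bar\phi_t-h|>k^{-1/8})\le Ck^{-2}$. Thus $\E\bar\eta_t^2\le Cu+k^{-1/4}p\le Cu$. Since $\E\eta_1=\E\bar\eta_1$ and $\sum_t\eta_t=\sum_t\bar\eta_t+O(l)$, the lemma follows from \eqref{cyl}.
\end{proof}

\begin{lemma}\label{occ}
$\Var\sum_{t=1}^n\chi_t=nkV(x)+o(nv_n)$ and $\Cov(S,\sum_{t=1}^n\chi_t)=o(nv_n)$.
\end{lemma}

\begin{proof}
The derivative of a standard bivariate normal distribution function with respect to the correlation is its density. Hence
\[
K(\rho):=\Cov(\one\{Y>x\},\one\{Y^\rho>x\})=\int_0^\rho\frac{e^{-x^2/(1+s)}}{2\pi\sqrt{1-s^2}}\,ds,\qquad 2\int_0^1K(\rho)\,d\rho=V(x).
\]
The function $K$ is increasing, and $K(1)\le p+Cu$. For $0\le d\le k$, \eqref{near} gives $\Cov(\chi_1,\chi_{1+d})=K(1-d/k)+O(u)$. For $d>k$, (F2) bounds the absolute covariance by $C\theta^{d-k}p$. Comparing the Riemann sum with the integral,
\[
\Var\sum_t\chi_t=n\big[kV(x)+O(ku+p)\big]+O(k^2).
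\]
If $x$ is bounded, then $v_n\asymp k$. Otherwise $p\to0$. With \eqref{ku}, this proves the first assertion.

Next consider $\E[\xi_s\chi_t]$. It vanishes for $s\ge t+k$, and is $O(\theta^{t-s}p)$ for $s<t$ by (F2). By H\"older's and Burkholder's inequalities, the sum over the remaining $s$ is $O(p^{3/4}\sqrt k)$. So the covariance is $O(np^{3/4}\sqrt k)$. If $x$ is bounded, this is $o(nk)$. If $x\to\infty$, then $e^{-3x^2/8}=o(\sqrt{V(x)})$, and so $p^{3/4}\sqrt k=o(1+\sqrt{kV(x)})=o(v_n)$.
\end{proof}

We have $(1-\chi_t)\phi_t=\phi_t-h\chi_t-\eta_t$. By \eqref{birk}, \eqref{ku} and Lemmas \ref{lin} and \ref{eta},
\[
\Var\Big(n\hat h_{k,n}-S+h\sum_t\chi_t\Big)=o(nv_n),\qquad \E\hat h_{k,n}=h(1-p)+o(1).
\]
The second relation gives the stated mean. The first, with Lemma \ref{occ}, gives $\Var(n\hat h_{k,n})\sim nv_n$. Since $v_n\ge\sigma^2$ and $M_n\le n$, Theorem \ref{t5} gives asymptotic normality. \qed

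\section{Proof of Theorem \ref{t2}}

We begin with two lemmas on words. Call $w\in A^k$ \emph{simple} if no word of length $\lceil k/2\rceil$ occurs at two different positions in $w$.

\begin{lemma}\label{simple}
\begin{itemize}
\item[(i)] For $q\in[0,2]$, $\pi_q(w\text{ is not simple})\le C\theta^k$.
\item[(ii)] Let $X'$ be an independent copy of $X$, and let $w$ be simple. Condition on $X_0^{k+1}=awb$ and $(X')_0^{k+1}=a'wb'$, where $a,b,a',b'$ are letters. Then $W_{1+d}=W'_{1+d'}$ has conditional probability at most $C\theta^k$, unless $d=d'$ and $|d|\le k/4$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), fix the two positions and reveal $w$ from left to right. Each letter of the second occurrence is prescribed by earlier letters. So (F1) and a union bound give $k^2\theta^{k/2}$.

For (ii), suppose first that $d\ne d'$ and $|d|,|d'|\le k/4$. A match would force $w_{d+i}=w_{d'+i}$ for at least $k/2$ consecutive $i$, which is impossible. Otherwise we may assume $|d|>k/4$. Then at least $k/4-1$ letters of $W_{1+d}$ lie outside $[0,k+1]$. Given $X'$, they must take prescribed values, and (F1) applies.
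\end{proof}

\begin{lemma}\label{press}
Suppose that $k/\log n\to\alpha\in(0,\infty)$. Let $\mathcal I$ be $[0,1]$ or $[1,2]$, and let $q_0$ minimize $f(q)=q+\alpha P(q)$ on $\mathcal I$. For $\epsilon>0$, let $\mathcal W$ be the set of simple words with $|\log y(w)/\log n-f'(q_0)|\le\epsilon$. Then
\[
n^{f(q_0)-\epsilon-o(1)}\le\sum_{w\in\mathcal W}\min_{q\in\mathcal I}y(w)^q\le\sum_{w\in A^k}\min_{q\in\mathcal I}y(w)^q\le n^{f(q_0)+o(1)} .
\]
\end{lemma}

\begin{proof}
By (F3), $\sum_wy(w)^q=n^{f(q)+o(1)}$. This gives the upper bound. It also shows that $y(w)^\eta$ has mean $n^{f(q_0+\eta)-f(q_0)+o(1)}$ under $\pi_{q_0}$. Markov's inequality with small $\eta$ of either sign, and Lemma \ref{simple}(i), give $\pi_{q_0}(\mathcal W)\to1$. For $q\in\mathcal I$ we have $(q-q_0)f'(q_0)\ge0$ and $|q-q_0|\le1$. So $y(w)^q\ge n^{-\epsilon}y(w)^{q_0}$ on $\mathcal W$, and the lower bound follows.
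\end{proof}

In the rest of this section $F=n\hat h_{k,n}$.

\medskip\noindent{\bf Proof of (b).} For $1\le q\le2$ we have $\sum y^q\ge(\sum y^2)^{q/2}$. Hence $f(q)\ge\frac q2(2-\alpha h^{(2)})$, and $\beta>0$. Lemma \ref{press} with $\mathcal I=[1,2]$ gives $M_n=n^{\beta+o(1)}$. The upper bound on the variance then follows from Theorem \ref{t5}.

For the lower bound, take $\mathcal W$ from that lemma with $\epsilon$ small. We have $f'(q_0)\le0$. This follows from minimality if $q_0>1$, and from $f'(1)=1-\alpha h$ if $q_0=1$. Thus $y(w)\le n^\epsilon$ on $\mathcal W$.

The second-order terms in the Hoeffding decomposition of $F$ are $F_{ij}=\E[\Delta_i\Delta_jF\mid Z_i,Z_j]$, and orthogonality gives $\Var F\ge\sum_{i<j}\E F_{ij}^2$. Fix $1\le i<j\le J-2$ with $j-i\ge3$. Put $s=iL+2$, $t=jL+2$ and
\[
\mathcal E=\{W_s=W_t\in\mathcal W,\ X_{s-1}\ne X_{t-1},\ X_{s+k}\ne X_{t+k}\}.
\]
This event depends only on $(Z_i,Z_j)$, so
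\[
\E F_{ij}^2\ge\PP(\mathcal E)\,\big(\E[\Delta_i\Delta_jF\mid\mathcal E]\big)^2 .
\]
By (F1), $\PP(\mathcal E)\ge\kappa\sum_{w\in\mathcal W}\nu(w)^2$.

Condition on $\mathcal E$. The two mismatches exclude $W_{s+d}=W_{t+d}$ for $0<|d|\le k/4$. By Lemma \ref{simple}(ii), any other match between $T_i$ and $T_j$, apart from $(s,t)$, has probability at most $C\theta^k$. The words counted by $\mu_i'$ are independent of $(\mathcal E,\mu_j,\mu_j')$, and likewise with $i$ and $j$ exchanged. So each match involving such a word has probability at most $\nu_{\max}$.

It follows that, except with conditional probability $CL^2\theta^k$, the only match is $(s,t)$, and it does not extend to length $k+1$. In that case
\[
\Delta_i\Delta_jF=\psi_2\big(N^{ij}(W_s)\big)\ge\frac1{1+N(W_s)} .
\]
On $\mathcal G$ the right side is at least $\kappa n^{-\epsilon}$. Also $|\Delta_i\Delta_jF|\le CL^2$ always, and $\PP(\mathcal G^c\mid\mathcal E)$ is smaller than any power of $n$. So for small $\epsilon$ we get $\E[\Delta_i\Delta_jF\mid\mathcal E]\ge\kappa n^{-\epsilon}$. Summing over the $\asymp(n/L)^2$ pairs,
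\[
\Var F\ge\kappa L^{-2}n^{-2\epsilon}\sum_{w\in\mathcal W}y(w)^2\ge n^{\beta-4\epsilon}.
\]
As $\epsilon$ is arbitrary, (b) follows.

\medskip\noindent{\bf Proof of (c).} If $\alpha=\infty$, then $\PP(F\ne0)+\lambda_n\le Cn^2\theta^k$ by \eqref{rep}, and we are done. Let $\alpha<\infty$. Then $\Lambda_n\le n^{o(1)}$. By (F1) applied to $\pi_2$, the number $y_{\max}=n\nu_{\max}$ satisfies $y_{\max}^2\le\Lambda_n\theta^k$. So it is polynomially small in $n$.

For $1\le s<t\le n$ with $t-s>3L$, put $\iota_{st}=\one\{W_s=W_t,\ X_{s+k}\ne X_{t+k}\}$, and let $\Xi$ be the sum of these indicators. Then $|\E\Xi-\lambda_n|\le CL\Lambda_n/n$. A word that occurs exactly twice contributes $\log4$ to $F$ if its two successors differ, and $0$ otherwise. Hence $F=\Xi\log4$ unless some word is repeated within distance $3L$ or occurs three times. This has probability at most
\[
CnL\nu_{\max}+n^3\sum_w\nu(w)^3\le C(L+\Lambda_n)y_{\max}.
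\]

Call $(s',t')$ a neighbor of $(s,t)$ if $s'$ or $t'$ is within $L$ of $\{s,t\}$. Each $\iota_{st}$ is independent of the family of its non-neighbors. By \cite[Theorem 1]{AGG}, $\Xi$ is within $2(b_1+b_2)$ in total variation of the Poisson law with the same mean. Here $b_1$ is the sum of $\E\iota_{st}\,\E\iota_{s't'}$ over neighbors, and $b_2$ is the sum of $\E[\iota_{st}\iota_{s't'}]$ over distinct neighbors. Counting neighbors gives $b_1\le Cn^3LQ_k^2=CL\Lambda_n^2/n$.

To bound $b_2$, suppose first that only one of $s',t'$ is within $L$ of $\{s,t\}$. The word at the other time is independent of the remaining three, so $\E[\iota_{st}\iota_{s't'}]\le Q_k\nu_{\max}$. These terms contribute at most $CL\Lambda_ny_{\max}$.

Otherwise $(s',t')=(s+d,t+d')$ with $|d|,|d'|\le L$, and the letters involved near $s$ are independent of those near $t$. If $d=d'$ and $0<|d|\le k/4$, then $\iota_{st}\iota_{s't'}=0$, because the mismatch of the earlier pair lies inside the later match. In all other cases the two parts of Lemma \ref{simple} give $\E[\iota_{st}\iota_{s't'}]\le CQ_k\theta^k$. These terms contribute at most $CL^2\Lambda_n\theta^k$. All these errors are $O(n^{-\delta})$, which proves (c).

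\medskip\noindent{\bf Proof of (a).} We may assume that $k/\log n\to\alpha\in[0,\infty]$. Since $Q_{k+1}\le(1-g_*)Q_k$, we have $\lambda_n\asymp\Lambda_n$.

Let $\Lambda_n\to\infty$, so that $\alpha\le2/h^{(2)}$. If $\alpha<1/h$, Theorem \ref{t1} applies. If $1/h\le\alpha<2/h^{(2)}$, then $(\Var F)^2/(1+M_n)=n^{\beta+o(1)}$, and Theorem \ref{t5} applies.

If $\alpha=2/h^{(2)}$, use (c) to couple $F/\log4$ with a Poisson variable $\Pi$ of mean $\lambda_n$. Their difference $\Gamma$ vanishes except with probability $O(n^{-\delta})$. Since $M_n\le\Lambda_n=n^{o(1)}$, Theorem \ref{t5} gives $\|\Gamma-\E\Gamma\|_4\le n^{o(1)}$. As $\PP(\Gamma=0)\ge1/2$, also $|\E\Gamma|\le n^{o(1)}$. Therefore
\[
\|\Gamma\|_2\le\|\Gamma\|_4\,\PP(\Gamma\ne0)^{1/4}\to0 .
\]
Since $\lambda_n\to\infty$, the standardized $\Pi$ is asymptotically normal, and so is the standardized $F$.

Finally, suppose that $\Lambda_n$ is bounded along a subsequence. There (c) applies, and $\PP(F=0)\ge e^{-\lambda_n}-o(1)$ is bounded away from zero. So no affine image of $F$ converges to a continuous law. \qed

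\section{Proof of Theorem \ref{t3}}

We first find the exact order of the bias.

\begin{lemma}\label{bias}
If $k\asymp\log n$, then $h_k-\E\hat h_{k,n}\asymp B_n/n$.
\end{lemma}

\begin{proof}
By \eqref{dec}, $n(h_k-\E\hat h_{k,n})=\sum_{w\in A^k}\E R(w)$, where
\[
R(w)=\sum_aN(wa)\log\frac{N(wa)}{N(w)\nu(a|w)} .
\]
Write $y=y(w)$. We have $R(w)\le N(w)\log(1/g_*)$ and $R(w)\le\sum_a(N(wa)-y(wa))^2/y(wa)$. By Lemma \ref{counts}(ii), $\E R(w)\le C\min\{1,y\}$.

For the lower bound, fix a letter $a$. Put
\[
f_t=\one\{W_t=w\}\big(\one\{X_{t+k}=a\}-\nu(a|w)\big),\qquad D=\sum_{t=1}^nf_t .
\]
Then $\E f_t=0$ and $\E f_t^2\ge g_*^2\nu(w)$. By (B), $|\E[f_t\mid X_{-\infty}^{t+k-1}]|\le\gamma_k\one\{W_t=w\}$. So $|\E f_sf_t|\le\gamma_k\nu(w)\theta^{\min\{t-s,k\}}$ for $s<t$. Terms more than $L$ apart are independent. Hence $\E D^2\ge(g_*^2-C\gamma_k)y\ge\kappa y$.

Pinsker's inequality gives $R(w)\ge2D^2/N(w)$, with $0/0=0$. By the Cauchy--Schwarz and H\"older inequalities and Lemma \ref{counts}(ii),
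\[
\E R(w)\ge\frac{2(\E|D|)^2}y\ge\frac{2(\E D^2)^3}{y\,\E D^4}\ge\frac{\kappa y}{1+y}. \qedhere
\]
\end{proof}

For the first assertion of the theorem, we may assume that $k/\log n\to\alpha\in[0,\infty]$.
\begin{itemize}
\item If $\alpha=0$, then $B_n\le|A|^k=o(\sqrt n)$, and the limit theorem holds by \eqref{small}.
\item If $0<\alpha<1/h$, then $v_n\to\sigma^2$. The equivalence follows from Theorem \ref{t1} and Lemma \ref{bias}.
\item If $1/h\le\alpha<\infty$, then $q+\alpha P(q)$ has minimum $1$ on $[0,1]$. So $B_n=n^{1-o(1)}$ by Lemma \ref{press}. The bias is then $n^{-o(1)}$, while the standard deviation is at most $n^{-1/2+o(1)}$ by Theorem \ref{t5}. Both conditions fail.
\item If $\alpha=\infty$, then $B_n=n$ and $\PP(\hat h_{k,n}=0)\to1$. Again both conditions fail.
\end{itemize}

Next, $h_k-h$ is the mean relative entropy of $g(\cdot|\omega)$ with respect to $\nu(\cdot|w)$, where $w$ consists of the last $k$ letters of $\omega$. Averaging (B) over pasts gives $|g(a|\omega)-\nu(a|w)|\le\gamma_k\nu(a|w)$. Relative entropy is at most the $\chi^2$ divergence, so
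\[
0\le h_k-h\le\gamma_k^2 .
\]
This is $o(n^{-1/2})$ when $\liminf k/\log n>1/(4c)$, which proves the second assertion.

Finally, for $0<\alpha<\infty$, Lemma \ref{press} shows that $\log B_n/\log n$ tends to $\min_{0\le q\le1}\{q+\alpha P(q)\}$. This minimum is less than $1/2$ for $\alpha<\alpha_*$ and greater than $1/2$ for $\alpha>\alpha_*$. With the cases $\alpha=0$ and $\alpha=\infty$ above, this proves the last assertion. \qed

\section{Proof of Theorem \ref{t4}}

We keep the notation and the subsequences of Section 4.

Let $\alpha=0$, so that $V_H(x)\to1$. We have $I_t=\sum_{j<k}\phi^{(j)}_{t+j}$. Sum \eqref{birk} over $j<k$, and note that each sum of the $\xi_s$ appearing there differs from $S$ by $O(k)$. With \eqref{dec} this gives
\[
\|n(\hat H_{k,n}-H_k)-kS\|_2\le C\sqrt n+Ck^2+n^{o(1)}=o(k\sqrt n).
\]
The theorem follows from the central limit theorem for $S$.

Let $\alpha>0$, and put $\Theta_t=\min\{(I_t-kh)/(\sigma\sqrt k),\,x\}$. Then
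\[
(1-\chi_t)(\ell-I_t)=\ell-kh-\sigma\sqrt k\,\Theta_t .
\]
By \eqref{cyl}, $\Var\sum_t\chi_t\le Cnk$. So Lemma \ref{lin} gives
\[
\Var\Big(n\hat H_{k,n}-\sigma\sqrt k\sum_{t=1}^n\Theta_t\Big)\le Cnk .
\]
By (F4), $(I_t-kh)/\sqrt k$ is bounded in $L^4$. Hence Lemma \ref{gauss} gives $\|\Theta_t-\min\{Y_t,x\}\|_2\to0$, uniformly in $1\le t\le k+1$. These variables are bounded in $L^2$, because $x$ is bounded below. For $d>k$, (F2) gives $|\Cov(\Theta_1,\Theta_{1+d})|\le C\theta^{d-k}$.

Summing the covariances as in Lemma \ref{occ}, we get $\Var\sum_t\Theta_t=nk(V_H(x)+o(1))$. Since $V_H(x)\ge\Phi(x)^2$ is bounded away from zero,
\[
\Var(n\hat H_{k,n})\sim\sigma^2nk^2V_H(x).
\]
Theorem \ref{t5} completes the proof. \qed

\end{document}
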